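\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\title{The cohomology of the nilpotent Lie algebras of trees and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pth}{\mathsf{P}}
\newcommand{\Cyc}{\mathsf{C}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\coker}{coker}
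\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{abstract}
The Betti numbers of the Dani--Mainkar Lie algebra of an arbitrary forest are determined by a closed formula involving Catalan numbers, and those of a cycle are also calculated. The trees whose weight spaces each have homology in a single degree are classified. This extends results of Aldi et al.\ for paths and of Hanlon, Moon and Park for spiders.
\end{abstract}

\maketitle

\section{Introduction}

A finite simple graph $G=(V,E)$ determines a two-step nilpotent Lie algebra $\n_G$ with basis $V\sqcup E$, in which the bracket of two adjacent vertices is, up to sign, the edge joining them. These algebras were introduced by Dani and Mainkar \cite{DM}. By Nomizu's theorem \cite{Nom}, their real cohomology is that of the associated compact nilmanifolds. A basic problem is to express the Poincar\'e polynomial
\[
\Pi_G(t):=\sum_i \dim H^i(\n_G)\,t^i
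\]
in terms of the graph.

In low degrees, this was done by Pouseele and Tirao \cite{PT} and by Aldi, Butler, Gardiner, Grandini, Lichtenwalner and Pan \cite{ABG}. Answers in all degrees are known for special families, such as complete graphs \cite{Kos,Sig} and stars \cite{ACJ,ABG}.

Two recent papers address the case of trees. Aldi, Bevins, Chatzitheodoridis, Da Silva, Frias and Mej\'ia G\'omez \cite{ABC} calculate $\Pi_G$ when $G$ is a path and prove that it is unimodal. Hanlon, Moon and Park \cite{HMP} study the decomposition of the homology by weights in $\N^V$, calling a graph {\em granular} if each weight occurs in at most one degree. They show that spiders (trees with at most one vertex of degree $\geq 3$) are granular, which reduces the total Betti number of a spider to Euler characteristics. Neither paper determines the cohomology of a general tree.

The first theorem solves this problem. In this introduction, the ground field has characteristic zero, and $\Cat_j=\frac{1}{j+1}\binom{2j}{j}$.

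\begin{THM}
\label{THM:forest}
(Theorem \ref{thm:forest}.)
For $G=(V,E)$ a forest,
\[
\Pi_G(t)=\sum_{F\subseteq E}(-t)^{|F|}\,(1+t)^{|V|+|E|-2|F|}\prod_{v\in V}\Cat_{\deg_F(v)},
\]
where $\deg_F(v)$ is the number of edges of $F$ that contain $v$.
\end{THM}

The formula holds over any field after a suitable modification of the Catalan numbers. The following consequences of the theorem and its proof are established in Section \ref{subsect:applications}.
\begin{enumerate}
\item The Betti numbers of every forest are unimodal.
\item The integral cohomology of a forest has $p$-torsion if and only if some vertex has degree at least $2p-1$.
\item Among connected graphs with $n$ vertices, the path has the least total Betti number.
\item For an arbitrary graph, the formula gives the correct Betti numbers in degrees less than half the girth.
\end{enumerate}

The method also keeps track of weights. It shows that there is exactly one family of granular trees besides the spiders. Call a vertex of degree at least three a {\em branch vertex}.

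\begin{THM}
\label{THM:granular}
(Theorem \ref{thm:granular}.)
A tree is granular if and only if either it is a spider, or it has exactly two branch vertices and these are at distance two.
\end{THM}

For cycles, a correction term appears that depends on residues modulo three.

\begin{THM}
\label{THM:cycle}
(Theorem \ref{thm:cycle}.)
The cycle $\Cyc_n$ with $n\geq 3$ vertices is granular, and
\[
\Pi_{\Cyc_n}(t)=\lambda_+^n+\lambda_-^n+\sum_{k=0}^n\binom nk\,\theta_{n+k},
\qquad
\theta_N:=\begin{cases}-t^{2N/3}& 3\mid N\\ t^{2\lfloor N/3\rfloor+1}& 3\nmid N,\end{cases}
\]
where $\lambda_\pm$ are the roots of $\lambda^2-(1+t^2)\lambda-t(1+t)^2$.
\end{THM}

The proofs start from Dixmier's exact sequence \cite{Dix} for an ideal of codimension one. This was applied to graph Lie algebras in \cite{PT} and, at an end of a path, in \cite{ABC}. Here it is applied at an arbitrary vertex $v$ of a tree. The resulting nilpotent operator is a tensor product of operators with Jordan blocks of size at most two, as is already the case for stars (cf.\ \cite{ACJ,AS}). The induction carries one invariant in addition to the Betti numbers, namely the rank of multiplication by the degree one class of $v$. This rank counts the Jordan blocks of size one, and it is exactly what is needed at the next vertex.

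\subsection{Conventions and Notation}

\begin{enumerate}
\item The ground field $\kk$ is arbitrary unless otherwise specified.
\item Graphs are finite and simple; $\Pth_n$ and $\Cyc_n$ are the path and the cycle on the vertices $1,\dots,n$, taken in this order.
\item For a finite-dimensional $\N$-graded vector space $W$, set $\Pi(W):=\sum_i\dim W^i\,t^i$. For $f=\sum_d f_dt^d\in\N[t]$, write $f\,W$ for the direct sum over $d$ of $f_d$ copies of $W$ with degrees raised by $d$.
\item All statements are made for cohomology. Over a field, homology is its dual, weight by weight.
\end{enumerate}

\tableofcontents

\section{Background}
\label{sect:background}

This section recalls the cochain complex of a graph Lie algebra and its behaviour under elementary operations on the graph.

\subsection{The complex and its weights}

\begin{defn}
\label{defn:complex}
For $G=(V,E)$ a graph, let $C(G)$ be the exterior algebra on degree one generators $x_v$ for $v\in V$ and $y_{uv}=-y_{vu}$ for $uv\in E$. Its differential is the derivation given by
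\[
dx_v=0,\qquad dy_{uv}=x_ux_v.
\]
Write $H(G)$ for its cohomology, $\Pi_G:=\Pi(H(G))$ and $\beta(G):=\Pi_G(1)$.
\end{defn}

This is the Chevalley--Eilenberg complex of $\n_G$. It is defined over $\Z$, and {\em integral cohomology} refers to this integral form.

\begin{defn}
(Cf.\ \cite{HMP}.) Let $(\eps_v)_{v\in V}$ be the standard basis of $\Z^V$. Give $x_v$ the weight $\eps_v$ and $y_{uv}$ the weight $\eps_u+\eps_v$. The differential preserves weights, so that $H(G)=\bigoplus_\mu H(G)_\mu$. The graph is {\em granular} if each $H(G)_\mu$ is concentrated in a single degree.
\end{defn}

\begin{lem}
\label{lem:induced}
Let $G=(V,E)$ be a graph.
\begin{enumerate}
\item For $S\subseteq V$, the complex of the induced subgraph $G[S]$ is the direct summand of $C(G)$ formed by the weights supported in $S$. This also holds over $\Z$.
\item If $G=G_1\sqcup G_2$, then $H(G)\cong H(G_1)\otimes H(G_2)$ as algebras.
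\end{enumerate}
\end{lem}

\begin{proof}
A monomial has weight supported in $S$ exactly when all its factors belong to $C(G[S])$. The second statement is the K\"unneth theorem.
\end{proof}

\subsection{Adding an edge}

The following is the Gysin sequence of a central extension.

\begin{prop}
\label{prop:gysin}
Let $G'$ be obtained from $G$ by adding an edge between non-adjacent vertices $u\neq v$. For each weight $\mu$, consider multiplication by $x_ux_v$,
\[
g_\mu:H(G)_{\mu-\eps_u-\eps_v}\longrightarrow H(G)_\mu,
\]
which has degree two. Then $\Pi(H(G')_\mu)=\Pi(\coker g_\mu)+t\,\Pi(\ker g_\mu)$. In particular,
\[
\beta(G')=2\beta(G)-2\rank\big(x_ux_v:H(G)\to H(G)\big).
\]
\end{prop}

\begin{proof}
The quotient of $C(G')$ by the subcomplex $C(G)$ is $y_{uv}C(G)$. The connecting morphism sends $[y_{uv}a]$ to $[x_ux_va]$.
\end{proof}

\section{Nilpotent operators}
\label{sect:operators}

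This section collects the linear algebra that is responsible for the Catalan numbers.

\subsection{Counting Jordan blocks}

\begin{defn}
An {\em $X$-module} is a finite-dimensional $\N$-graded vector space $M$ with a nilpotent endomorphism $X$ of degree zero. A tensor product of $X$-modules carries the operator $X\otimes1+1\otimes X$. Set
\[
\kappa(M):=\Pi(\ker X),\qquad \sigma(M):=\Pi\big(\mathrm{image}(\ker X\to\coker X)\big).
\]
Let $J$ be the $X$-module in degree zero with basis $z_0,z_1$, where $Xz_1=z_0$ and $Xz_0=0$.
\end{defn}

Thus $\kappa(M)$ counts the Jordan blocks in each degree, and also equals $\Pi(\coker X)$. Likewise, $\sigma(M)$ counts the blocks of size one.

\begin{lem}
\label{lem:sigma}
For $M$ an $X$-module, $\sigma(M)=2\kappa(M)-\kappa(M\otimes J)$.
\end{lem}

\begin{proof}
The kernel of $X$ on $M\otimes J$ consists of the elements $m\otimes z_0-Xm\otimes z_1$ with $X^2m=0$. Hence a block of size one contributes $2-1$ to the right hand side, and a larger block contributes $2-2$.
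\end{proof}

\begin{lem}
\label{lem:powers}
For $i\in\N$, one has $\kappa(J^{\otimes i})\geq\binom{i}{\lfloor i/2\rfloor}$. Equality holds in characteristic zero. In characteristic $p$, it holds if and only if $i\leq 2p-2$.
\end{lem}

\begin{proof}
Index the tensor basis of $J^{\otimes i}$ by the subsets of $\{1,\dots,i\}$, recording the positions of $z_1$. Then $X$ is the direct sum of the inclusion matrices $W_a$ of $a$-subsets against $(a+1)$-subsets, for $0\leq a<i$. Since
\[
\sum_{a=0}^{i-1}\min\Big\{\binom ia,\binom i{a+1}\Big\}=2^i-\binom{i}{\lfloor i/2\rfloor},
\]
the inequality follows, with equality exactly when every $W_a$ has maximal rank.

By taking complements, it suffices to consider $2a+1\leq i$. In this range, Wilson's theorem \cite{Wil} states that $W_a$ has a diagonal form over $\Z$ in which the entry $a+1-l$ occurs $\binom il-\binom i{l-1}>0$ times, for $0\leq l\leq a$. Thus all the ranks are maximal if and only if $1,\dots,\lfloor (i+1)/2\rfloor$ are non-zero in $\kk$.
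\end{proof}

\begin{rem}
In characteristic zero, the same inclusion matrices are used in \cite[Theorem 3.1]{HMP} to treat stars.
\end{rem}

\subsection{Symbols}

\begin{defn}
\label{defn:Phi}
Let $\Phi:\Z[t][s]\to\Z[t]$ be the $\Z[t]$-linear map such that $\Phi((2-s)^i)=\kappa(J^{\otimes i})$ for all $i$. Set $c_j:=\Phi(s^j)\in\Z$.

If $M\cong\bigoplus_i f_i\,J^{\otimes i}$ with $f_i\in\N[t]$, call $\sum_if_i\,(2-s)^i$ a {\em symbol} of $M$.
\end{defn}

\begin{prop}
\label{prop:symbol}
Let $M,M'$ be $X$-modules with symbols $m,m'$. Then $mm'$ is a symbol of $M\otimes M'$, and
\[
\kappa(M)=\Phi(m),\qquad\sigma(M)=\Phi(sm).
\]
\end{prop}

\begin{proof}
The first two assertions follow from the definitions. Lemma \ref{lem:sigma} then gives $\sigma(M)=\Phi(2m-(2-s)m)$.
\end{proof}

\begin{prop}
\label{prop:catalan}
In characteristic zero, $\Phi(f)$ is the constant term in $q$ of $(1+q)f(2-q-q^{-1})$. In particular, $c_j=\Cat_j$. In characteristic $p$, one has $c_j=\Cat_j$ for $j\leq 2p-2$.
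\end{prop}

\begin{proof}
The constant term of $(1+q)(q+q^{-1})^i$ is $\binom i{\lfloor i/2\rfloor}$, so Lemma \ref{lem:powers} gives the first assertion. The constant term of $(1+q)(2-q-q^{-1})^j$ is $\binom{2j}j-\binom{2j}{j-1}=\Cat_j$. Finally, $c_j$ depends only on the numbers $\kappa(J^{\otimes i})$ with $i\leq j$, so Lemma \ref{lem:powers} also gives the last assertion.
\end{proof}

\section{Rooted trees}
\label{sect:rooted}

This section establishes the inductive step, which removes the root of a tree.

\begin{defn}
Let $(T,v)$ be a tree with a chosen vertex.
\begin{enumerate}
\item Its {\em rank polynomial} is $R_{T,v}:=\sum_i\rank\big(x_v:H^i(T)\to H^{i+1}(T)\big)\,t^i$.
\item Its {\em branch module} is the $X$-module
\[
B(T,v):=H(T)\oplus yH(T),\qquad X(h+yh')=x_vh',
\]
where $y$ is a formal variable of degree one.
\item Let $u_1,\dots,u_k$ be the neighbours of $v$, and let $T_i$ be the component of $T-v$ containing $u_i$. The {\em root module} is
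\[
M(T,v):=\bigotimes_{i=1}^kB(T_i,u_i).
\]
For $k=0$, this is $\kk$ in degree zero.
\end{enumerate}
\end{defn}

\begin{lem}
\label{lem:branch}
There is an isomorphism of $X$-modules
\[
B(T,v)\cong\big((1+t)\Pi_T-2tR_{T,v}\big)\,\kk\ \oplus\ tR_{T,v}\,J.
\]
Hence $(1+t)\Pi_T-stR_{T,v}$ is a symbol of $B(T,v)$.
\end{lem}

\begin{proof}
The module has Poincar\'e polynomial $(1+t)\Pi_T$ and satisfies $X^2=0$. The rank of $X$ in degree $i+1$ is the rank of $x_v$ on $H^i(T)$.
\end{proof}

The exact sequence below is Dixmier's \cite{Dix}. The proof is included because the description of multiplication by $x_v$ is also required.

\begin{prop}
\label{prop:dixmier}
For $(T,v)$ a rooted tree and $X$ the operator of $M(T,v)$, there is a short exact sequence of graded vector spaces
\[
0\to x_v\coker X\to H(T)\to\ker X\to0.
\]
Multiplication by $x_v$ on $H(T)$ is the composite $H(T)\twoheadrightarrow\ker X\to x_v\coker X\hookrightarrow H(T)$, where the middle map sends $a$ to $x_v[a]$.
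\end{prop}

\begin{proof}
Put $y_i:=y_{vu_i}$. Let $D=\bigotimes_i\big(\Lambda(y_i)\otimes C(T_i)\big)$ be the subalgebra of $C(T)$ on all the generators other than $x_v$. Define an odd derivation $d_0$ and an even derivation $X$ of $D$ by
\[
d_0y_i=0,\quad d_0|_{C(T_i)}=d,\qquad Xy_i=x_{u_i},\quad X|_{C(T_i)}=0.
\]
Checking on generators shows that $Xd_0=d_0X$ and that $d=d_0+x_vX$ on $D$. Therefore $C(T)=D\oplus x_vD$ has differential
\[
d(a+x_vb)=d_0a+x_v(Xa-d_0b).
\]
The subcomplex $x_vD$ has quotient $(D,d_0)$, and the connecting morphism is induced by $X$.

Both derivations preserve each tensor factor of $D$. The cohomology of the $i$th factor, with the operator induced by $X$, is $B(T_i,u_i)$. The K\"unneth theorem thus identifies $H(D,d_0)$ with $M(T,v)$ as an $X$-module, which gives the exact sequence. The last assertion follows from $x_v(a+x_vb)=x_va$.
\end{proof}

\begin{cor}
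\label{cor:recursion}
For $(T,v)$ a rooted tree,
\[
\Pi_T=(1+t)\,\kappa(M(T,v)),\qquad R_{T,v}=\sigma(M(T,v)).
\]
\end{cor}

\section{The Poincar\'e polynomial of a forest}
\label{sect:forest}

The recursion of Section \ref{sect:rooted} has a solution that makes no reference to a root.

\begin{thm}
\label{thm:forest}
For $G=(V,E)$ a forest,
\[
\Pi_G=\sum_{F\subseteq E}(-t)^{|F|}\,(1+t)^{|V|+|E|-2|F|}\prod_{v\in V}c_{\deg_F(v)},
\]
where the integers $c_j$ are those of Definition \ref{defn:Phi}. In characteristic zero, $c_j=\Cat_j$.
\end{thm}

This is deduced from a formula for the root module. Introduce one variable $s_w$ for each vertex $w$. For a set $S$ of vertices, let $\Phi_S$ denote the application of $\Phi$ in each of the variables $s_w$, $w\in S$. For a tree $T$, set
\[
\Omega_T:=\prod_{ab\in E(T)}\big((1+t)^2-t\,s_as_b\big).
\]

\begin{prop}
\label{prop:root_symbol}
For $(T,v)$ a rooted tree with vertex set $V$, the polynomial $\Phi_{V\setminus\{v\}}(\Omega_T)$ in the variable $s=s_v$ is a symbol of $M(T,v)$. Consequently,
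\begin{equation}
\label{eqn:PiR}
\Pi_T=(1+t)\,\Phi_V(\Omega_T),\qquad R_{T,v}=\Phi_V(s_v\Omega_T).
\end{equation}
\end{prop}

\begin{proof}
The first assertion implies (\ref{eqn:PiR}), by Corollary \ref{cor:recursion} and Proposition \ref{prop:symbol}. It is proved by induction on $|V|$, the case of a single vertex being clear.

Let $V_i$ be the vertex set of $T_i$. By Lemma \ref{lem:branch} and the formulae (\ref{eqn:PiR}) for $(T_i,u_i)$, the module $B(T_i,u_i)$ has symbol
\[
(1+t)\Pi_{T_i}-s_vtR_{T_i,u_i}=\Phi_{V_i}\Big(\big((1+t)^2-t\,s_vs_{u_i}\big)\,\Omega_{T_i}\Big).
\]
The product of these polynomials is a symbol of $M(T,v)$. Since the sets $V_i$ partition $V\setminus\{v\}$, this product is $\Phi_{V\setminus\{v\}}(\Omega_T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forest}]
Both sides are multiplicative under disjoint union, so one may suppose that $G$ is a tree. Expanding the product gives
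\[
\Omega_G=\sum_{F\subseteq E}(-t)^{|F|}(1+t)^{2|E|-2|F|}\prod_{v\in V}s_v^{\deg_F(v)}.
\]
Apply (\ref{eqn:PiR}) and use $2|E|+1=|V|+|E|$. The final assertion is Proposition \ref{prop:catalan}.
\end{proof}

\begin{exam}
\label{exam:star}
In characteristic zero, the star with $n$ vertices has Poincar\'e polynomial $(1+t)\Phi\big(((1+t)^2-ts)^{n-1}\big)$, because $c_0=c_1=1$. By Proposition \ref{prop:catalan}, its total Betti number is the constant term of $2(1+q)(2+q+q^{-1})^{n-1}$. This recovers the known value $\binom{2n}n$ (see \cite{HMP}).
\end{exam}

\begin{exam}
Let $T$ consist of two adjacent vertices, each carrying two leaves. This is the smallest tree that is not a spider. In characteristic zero,
\[
\Pi_T=(1+t)\Big((1+t)^2(1+2t+4t^2+2t^3+t^4)^2-t(1+3t^2+t^4)^2\Big),
\]
so the Betti numbers are $1,6,26,63,120,159,159,120,63,26,6,1$.
\end{exam}

\subsection{Applications}
\label{subsect:applications}

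The first application was proved for paths in \cite{ABC}. For stars, it is a case of the unimodality theorem for nilpotent Lie algebras with an abelian ideal of codimension one \cite{AS}.

\begin{cor}
\label{cor:unimodal}
Over any field, the Betti numbers of a forest form a unimodal sequence.
\end{cor}

\begin{proof}
Let $\mathcal U_m$ be the set of $\N$-linear combinations of the polynomials $t^i(1+t^2)^{m-i}$, $0\leq i\leq m$. Then $\mathcal U_m\mathcal U_{m'}\subseteq\mathcal U_{m+m'}$, and $\mathcal U_1$ contains $t$, $1+t^2$ and $(1+t)^2$.

For a rooted tree with $m$ edges, put $Q_{T,v}:=\Pi_T/(1+t)-R_{T,v}$. We show by induction that $Q_{T,v}$ and $R_{T,v}$ lie in $\mathcal U_m$. If $T_i$ has $m_i$ edges, the two multiplicities in Lemma \ref{lem:branch} for $B(T_i,u_i)$ are
\[
(1+t)^2Q_{T_i,u_i}+(1+t^2)R_{T_i,u_i}\qquad\text{and}\qquad tR_{T_i,u_i}.
\]
Both lie in $\mathcal U_{m_i+1}$. Hence $M(T,v)\cong\bigoplus_jf_j\,J^{\otimes j}$ with $f_j\in\mathcal U_m$. Since $\sigma(J^{\otimes j})$ and $\kappa(J^{\otimes j})-\sigma(J^{\otimes j})$ are non-negative integers, Corollary \ref{cor:recursion} completes the induction.

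It follows that $\Pi_T\in(1+t)\,\mathcal U_m$. The non-zero coefficients of $(1+t)t^i(1+t^2)^{m-i}$ form a row of Pascal's triangle with each entry repeated. They are thus unimodal, and they are symmetric about $m+\frac12$. This proves the result for trees. For forests, use that a product of symmetric unimodal polynomials with non-negative coefficients is unimodal \cite[Proposition 1]{Sta}.
\end{proof}

\begin{cor}
\label{cor:torsion}
For $p$ a prime, the integral cohomology of a forest has $p$-torsion if and only if some vertex has degree at least $2p-1$.
\end{cor}

\begin{proof}
There is $p$-torsion exactly when the total Betti number is larger over $\mathbb F_p$ than over $\mathbb Q$. If all degrees are at most $2p-2$, the two numbers agree, by Theorem \ref{thm:forest} and Proposition \ref{prop:catalan}.

Otherwise the forest contains an induced star with $k=2p-1$ leaves. By Lemma \ref{lem:induced}, it suffices to treat this star. Its root module at the centre is $((1+t^2)\kk\oplus tJ)^{\otimes k}$, so its total Betti number is
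\[
2\sum_{i=0}^k\binom ki2^{k-i}\kappa(J^{\otimes i}).
\]
By Lemma \ref{lem:powers}, this is strictly larger over $\mathbb F_p$ than over $\mathbb Q$.
\end{proof}

In characteristic zero, $\beta(\Pth_n)=2^{n-1}F_{n+2}$, where $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers \cite[Theorem 6.1]{ABC}, \cite[Theorem 4.1]{HMP}. It is observed in \cite{ABC} that $\beta(G)\geq\beta(\Pth_{\delta+1})$ for a graph of diameter $\delta$. The next result replaces $\delta+1$ by the number of vertices.

\begin{cor}
\label{cor:minimum}
In characteristic zero, a connected graph $G$ with $n$ vertices and $m$ edges satisfies
\[
\beta(G)\geq(3/2)^{m-n+1}\,\beta(\Pth_n).
\]
\end{cor}

\begin{proof}
Multiplication by $x_v$ has square zero, so its rank is at most half the total Betti number. Multiplication by $x_u$ preserves the image of $x_v$ and also has square zero. Hence the rank of $x_ux_v$ is at most a quarter of the total Betti number. By Proposition \ref{prop:gysin}, adding an edge multiplies $\beta$ by at least $3/2$. It therefore suffices to treat a tree $T$, which is done by induction on $n$.

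Suppose that deleting some edge $u_1u_2$ leaves rooted trees $(T_1,u_1)$ and $(T_2,u_2)$, each with at least two vertices. Put $\beta_i:=\beta(T_i)$ and $r_i:=R_{T_i,u_i}(1)$. Let $T_1^+$ be $T_1$ with a leaf attached at $u_1$. Proposition \ref{prop:gysin} gives $\beta(T_1^+)=4\beta_1-2r_1$ and
\[
\beta(T)=2\beta_1\beta_2-2r_1r_2=2(\beta_2-2r_2)\,\beta(T_1)+r_2\,\beta(T_1^+).
\]
Both coefficients are non-negative, and $T_1$ and $T_1^+$ have fewer than $n$ vertices. By induction, replacing $(T_1,u_1)$ by a path with the same number of vertices, rooted at an end, does not increase $\beta(T)$. Doing the same for $(T_2,u_2)$ produces $\Pth_n$.

If there is no such edge, then $T$ is a star and $\beta(T)=\binom{2n}n$, by Example \ref{exam:star}. This equals $\beta(\Pth_n)$ for $n\leq2$. For $n\geq3$, the ratios of consecutive terms of the two sequences satisfy $4-2/n\geq10/3\geq2F_{n+2}/F_{n+1}$.
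\end{proof}

For an arbitrary graph $G$, the right hand side of Theorem \ref{thm:forest} defines a power series $Z_G\in\Z[[t]]$.

\begin{cor}
\label{cor:girth}
If $2i$ is less than the girth of $G$, then $\dim H^i(G)$ is the coefficient of $t^i$ in $Z_G$.
\end{cor}

\begin{proof}
As in \cite{ABG}, write $\Pi_G=\sum_{S\subseteq V}\Pi^S$, where $\Pi^S$ collects the weights with support exactly $S$. Similarly, expand
\[
Z_G=\sum_{U,E',F}t^{|U|+|E'|}\Big(\frac{-t}{1+t}\Big)^{|F|}\prod_vc_{\deg_F(v)},
\]
where $U\subseteq V$ and $E',F$ are disjoint subsets of $E$. Let $Z^S$ collect the terms for which $S$ is the union of $U$ and the ends of the edges in $E'\cup F$.

Both $\Pi^S$ and $Z^S$ depend only on $G[S]$, and both are divisible by $t^{\lceil|S|/2\rceil}$. Thus only sets with $|S|\leq2i$ contribute in degree $i$. For such a set, every induced subgraph of $G[S]$ is a forest. Theorem \ref{thm:forest} and inclusion--exclusion then give $\Pi^S=Z^S$.
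\end{proof}

\section{Weight spaces}
\label{sect:weights}

This section refines the recursion by weights and uses it to classify granular trees.

\subsection{The weighted recursion}

\begin{nota}
Let $(T,v)$ be a rooted tree. For a weight $\mu$ on $T$, consider the $X$-submodule
\[
B(T,v)_\mu:=H(T)_\mu\oplus yH(T)_{\mu-\eps_v}.
\]
The two summands are said to have {\em level} $0$ and $1$ respectively. Levels add under tensor products, and $X$ lowers the level by one.

For a weight $\nu$ on $T-v$, set $M(T,v)_\nu:=\bigotimes_iB(T_i,u_i)_{\nu|T_i}$. Write $(\nu,j)$ for the weight on $T$ that extends $\nu$ and takes the value $j$ at $v$.
\end{nota}

\begin{lem}
\label{lem:blocks}
Decompose $M(T,v)_\nu$ into Jordan blocks with bases that are homogeneous for degree and level.
\begin{enumerate}
\item A block in degree $d$ occupying the levels $a,\dots,b$ contributes one dimension to $H^d(T)_{(\nu,a)}$ and one to $H^{d+1}(T)_{(\nu,b+1)}$. These contributions account for all of $\bigoplus_jH(T)_{(\nu,j)}$.
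\item The rank of $x_v:H^d(T)_{(\nu,a)}\to H^{d+1}(T)_{(\nu,a+1)}$ is the number of blocks of size one in degree $d$ and level $a$.
\end{enumerate}
\end{lem}

\begin{proof}
In the proof of Proposition \ref{prop:dixmier}, the level counts the factors $y_i$, so it is the weight at $v$. The exact sequence of that proposition respects weights. The kernel of $X$ on a block lies in its lowest level, and the cokernel lies in its highest level.
\end{proof}

Let $A_0$ and $A_1$ denote $\kk$ in degree zero and in level $0$ and $1$ respectively. Give $z_i\in J$ the level $i$. Each $B(T,v)_\mu$ is isomorphic to $f_0A_0\oplus f_1A_1\oplus f_2J$ for a unique row vector $(f_0,f_1,f_2)\in\N[t]^3$, called its {\em type}.

\begin{prop}
\label{prop:transfer}
Suppose that $v$ has at most one neighbour in $T$, and let $f$ be the type of $M(T,v)_\nu$. Then $B(T,v)_{(\nu,j)}$ has type $f\,\Theta_j$, where
\[
\Theta_0=\begin{pmatrix}1&0&0\\0&0&0\\1&0&0\end{pmatrix},\quad
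\Theta_1=\begin{pmatrix}0&0&t\\1&0&0\\0&t&0\end{pmatrix},\quad
\Theta_2=\begin{pmatrix}0&t^2&0\\0&0&t\\t&0&0\end{pmatrix},\quad
\Theta_3=\begin{pmatrix}0&0&0\\0&t^2&0\\0&t^2&0\end{pmatrix},
\]
and $\Theta_j=0$ for all other $j$. Moreover,
\begin{equation}
\label{eqn:cube}
\Theta_2=\Theta_1^2,\qquad\Theta_1^3=t^2I.
\end{equation}
\end{prop}

\begin{proof}
The type of $B(T,v)_{(\nu,j)}$ is determined additively by the dimensions and ranks in Lemma \ref{lem:blocks}. It therefore suffices to consider one block at a time.

The block $A_0$ gives classes with weights $0,1$ at $v$ and degrees $0,1$, linked by $x_v$. For $j=0,1,2$, the resulting modules are $A_0$, $tJ$ and $t^2A_1$. The block $A_1$ gives the same modules for $j=1,2,3$. The block $J$ gives classes with weights $0,2$ and degrees $0,1$, and contributes nothing to the rank of $x_v$. For $j=0,1,2,3$, the resulting modules are $A_0$, $tA_1$, $tA_0$ and $t^2A_1$.

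These are the rows of the stated matrices. The relations (\ref{eqn:cube}) follow by multiplication.
\end{proof}

\begin{nota}
For $\mu\in\Z^n$, put $\Theta_\mu:=\Theta_{\mu_1}\cdots\Theta_{\mu_n}$. Introduce the row vectors $e_0=(1,0,0)$, $e_1=(0,1,0)$ and the column vectors $\ell_0=(1,0,1)^{\mathsf T}$, $\ell_1=(0,1,1)^{\mathsf T}$.
\end{nota}

\begin{cor}
\label{cor:path}
The module $B(\Pth_n,n)_\mu$ has type $e_0\Theta_\mu$. It is either zero or a degree shift of one of $A_0,A_1,J$. For $n\geq2$,
\[
\Pi\big(H(\Pth_n)_\mu\big)=e_0\Theta_\mu\ell_0,\qquad
t\,\Pi\big(H(\Pth_n)_{\mu-\eps_1-\eps_n}\big)=e_1\Theta_\mu\ell_1.
\]
\end{cor}

\begin{proof}
The root module of a single vertex is $A_0$, so iterating Proposition \ref{prop:transfer} gives the type. Each row of each $\Theta_j$ has at most one non-zero entry, which is a power of $t$; this gives the second assertion. Pairing a type with $\ell_i$ yields the Poincar\'e polynomial of level $i$. The displayed formulae follow, using $e_1\Theta_j=e_0\Theta_{j-1}$ for the second.
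\end{proof}

\subsection{Granular trees}

In this subsection, $\kk$ has characteristic zero. By the representation theory of $\mathfrak{sl}_2$, the Jordan blocks of $J^{\otimes i}$ then occupy levels $l,\dots,i-l$ with $0\leq l\leq i/2$.

The first assertion of the following lemma is \cite[Theorem 3.2]{HMP}.

\begin{lem}
\label{lem:spider}
Let $(T,v)$ be a rooted tree in which every vertex other than $v$ has degree at most two. Then $T$ is granular. Up to a degree shift, each $B(T,v)_\mu$ has one of the forms
\[
\mathrm{(I)}\quad b\,J,\qquad\qquad\mathrm{(II)}\quad b\,A_0\oplus b't\,A_1,\qquad\qquad b,b'\in\N.
\]
\end{lem}

\begin{proof}
By Corollary \ref{cor:path}, a non-zero $M(T,v)_\nu$ is isomorphic to some $t^dJ^{\otimes i}$ with its levels raised by an integer $a$. Put $H_j:=H(T)_{(\nu,a+j)}$. By Lemma \ref{lem:blocks}, $H_j$ lies in degree $d$ if $j\leq i/2$, lies in degree $d+1$ if $j\geq i/2+1$, and vanishes if $j=(i+1)/2$. This proves granularity.

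Now consider $H_j\oplus yH_{j-1}$. If $i$ is even and $j=i/2+1$, both summands arise only from blocks of size one. Then $x_v:H_{j-1}\to H_j$ is an isomorphism, giving the form (I). In every other case, either one of $H_{j-1},H_j$ vanishes or both lie in the same degree. Then $X=0$, giving the form (II).
\end{proof}

\begin{thm}
\label{thm:granular}
In characteristic zero, the following are equivalent for a tree $T$:
\begin{enumerate}
\item $T$ is granular;
\item any two distinct branch vertices of $T$ are at distance two;
\item $T$ is a spider, or it has exactly two branch vertices and these are at distance two.
\end{enumerate}
\end{thm}

\begin{proof}
$(2)\Rightarrow(3)$. Three vertices of a tree that are pairwise at distance two have a common neighbour, which is a branch vertex. So (2) allows at most two branch vertices.

$(3)\Rightarrow(1)$. Spiders are covered by Lemma \ref{lem:spider}. In the other case, let $v$ be the vertex between the two branch vertices. It has degree two, and $M(T,v)_\nu$ is the tensor product of two modules as in Lemma \ref{lem:spider}. Ignoring an overall degree shift, apply Lemma \ref{lem:blocks} to the three possibilities.
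\begin{itemize}
\item If both factors have the form (I), the product is a sum of copies of $J\otimes J$. The weights $0,1,2,3$ at $v$ occur only in the degrees $0,0,1,1$ respectively.
\item If both have the form (II), then $X=0$ and level $j$ lies in degree $j$. The weight $j$ occurs only in degree $j$.
\item If there is one factor of each form, the blocks occupy the levels $0,1$ in degree $0$, or the levels $1,2$ in degree $1$. The weights $0,1,2,3$ occur only in the degrees $0,1,1,2$ respectively.
\end{itemize}

$(1)\Rightarrow(2)$. Suppose that two branch vertices are joined by a path $w_0,\dots,w_k$, where $k=1$ or $k\geq3$. By Lemma \ref{lem:induced}, one may assume that $T$ consists of this path together with two leaves at each end. We exhibit a weight that occurs in two degrees.

Give each leaf the weight $1$, so that its branch module is $tJ$. Give $w_0$ the weight $1$. The root module at $w_0$ of the subtree formed by $w_0$ and its leaves is $t^2J\otimes J$. Its blocks occupy the levels $0,1,2$ and the level $1$. By Lemma \ref{lem:blocks}, the corresponding branch module is $t^2(A_0\oplus tA_1)$.

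Since $k-1\neq1$, one can give $w_1,\dots,w_{k-1}$ weights in $\{1,2\}$ whose sum is divisible by three, by concatenating the words $12$ and $111$. By (\ref{eqn:cube}), the product of the corresponding matrices $\Theta_j$ is a power of $t$ times the identity. For the weight $\nu$ so defined, $M(T,w_k)_\nu$ is therefore
\[
t^d\,J\otimes J\otimes(A_0\oplus tA_1)
\]
for some $d$. This has a block of size one in level $1$ and degree $d$, and a block occupying the levels $1,2,3$ in degree $d+1$. By Lemma \ref{lem:blocks}, $H(T)_{(\nu,1)}$ is non-zero in both of the degrees $d$ and $d+1$.
\end{proof}

\section{The case of cycles}
\label{sect:cycles}

This section calculates the cohomology of a cycle, using the matrices $\Theta_j$. The field is again arbitrary. The weights that occur in $C(\Cyc_n)$ belong to $\{0,1,2,3\}^n$.

\begin{prop}
\label{prop:cycle_weights}
Let $n\geq3$ and $\mu\in\{0,1,2,3\}^n$.
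\begin{enumerate}
\item If some $\mu_i$ is $0$ or $3$, then $\Pi(H(\Cyc_n)_\mu)=\operatorname{tr}\Theta_\mu$. This is zero or a power of $t$.
\item If $\mu\in\{1,2\}^n$ and $\sum_i\mu_i=3q+r$ with $0\leq r\leq2$, then
\[
\Pi(H(\Cyc_n)_\mu)=\begin{cases}2t^{2q}&r=0\\t^{2q+1}&r=1,2.\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Both sides are invariant under rotation, so suppose that $\mu_n\in\{0,3\}$. Put $\mu':=(\mu_1,\dots,\mu_{n-1})$ and note that $\Theta_0=\ell_0e_0$ and $\Theta_3=t^2\ell_1e_1$.

If $\mu_n=0$, then $C(\Cyc_n)_\mu=C(\Pth_{n-1})_{\mu'}$. By Corollary \ref{cor:path}, its cohomology has Poincar\'e polynomial $e_0\Theta_{\mu'}\ell_0=\operatorname{tr}(\Theta_{\mu'}\Theta_0)$.

If $\mu_n=3$, every monomial of weight $\mu$ is divisible by the cocycle $x_n\,y_{n-1,n}\,y_{n,1}$. Hence $C(\Cyc_n)_\mu$ is a shift by three of $C(\Pth_{n-1})_{\mu'-\eps_1-\eps_{n-1}}$. Its cohomology has Poincar\'e polynomial $t^2e_1\Theta_{\mu'}\ell_1=\operatorname{tr}(\Theta_{\mu'}\Theta_3)$.

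In both cases, the cohomology is a shift of a weight space of a path. It has dimension at most one, by Corollary \ref{cor:path}.

(2) By (\ref{eqn:cube}), $\Theta_\mu=t^{2q}\Theta_1^r$. Corollary \ref{cor:path} gives the following values:
\[
\begin{array}{c|ccc}
&r=0&r=1&r=2\\\hline
\Pi(H(\Pth_n)_\mu)&t^{2q}&t^{2q+1}&0\\
t\,\Pi(H(\Pth_n)_{\mu-\eps_1-\eps_n})&t^{2q}&0&t^{2q+1}
\end{array}
\]
Apply Proposition \ref{prop:gysin} to the edge joining $1$ and $n$. For $r=1,2$, the source or the target of $g_\mu$ vanishes. For $r=0$, the source lies in degree $2q-1$ and the target in degree $2q$, whereas $g_\mu$ has degree two. Thus $g_\mu=0$ in all cases, and $\Pi(H(\Cyc_n)_\mu)$ is the sum of the two rows.
\end{proof}

\begin{thm}
\label{thm:cycle}
For $n\geq3$, the cycle $\Cyc_n$ is granular and its integral cohomology is torsion-free. With $\lambda_\pm$ and $\theta_N$ as in Theorem \ref{THM:cycle},
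\[
\Pi_{\Cyc_n}=\lambda_+^n+\lambda_-^n+\sum_{k=0}^n\binom nk\theta_{n+k}.
\]
In particular,
\[
\beta(\Cyc_n)=(1+\sqrt5)^n+(1-\sqrt5)^n+\frac{2^n-4(-1)^n}{3}.
\]
\end{thm}

\begin{proof}
Granularity follows from Proposition \ref{prop:cycle_weights}. The dimensions given there do not depend on the field, so there is no torsion.

Let $\mu\in\{1,2\}^n$ have sum $N$. Then $\operatorname{tr}\Theta_\mu$ is $3t^{2N/3}$ if $3\mid N$, and is zero otherwise. Hence $\Pi(H(\Cyc_n)_\mu)=\operatorname{tr}\Theta_\mu+\theta_N$. There are $\binom nk$ such weights with $N=n+k$. Summing over all weights gives
\[
\Pi_{\Cyc_n}=\operatorname{tr}\Theta^n+\sum_{k=0}^n\binom nk\theta_{n+k},
\qquad
\Theta:=\sum_{j=0}^3\Theta_j=\begin{pmatrix}1&t^2&t\\1&t^2&t\\1+t&t+t^2&0\end{pmatrix}.
\]
The characteristic polynomial of $\Theta$ is $\lambda\big(\lambda^2-(1+t^2)\lambda-t(1+t)^2\big)$, which proves the formula.

At $t=1$, one has $\lambda_\pm=1\pm\sqrt5$. Averaging $(w+w^2)^n$ over the cube roots of unity $w$ shows that $(2^n+2(-1)^n)/3$ of the weights in $\{1,2\}^n$ have sum divisible by three. Each of these contributes $-1$ to the correction term, and each of the others contributes $+1$.
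\end{proof}

\begin{exam}
For $n=3$, the polynomial $\lambda_+^3+\lambda_-^3$ has coefficients $1,3,9,6,9,3,1$, and the correction term is $-t^2+6t^3-t^4$. The resulting Betti numbers $1,3,8,12,8,3,1$ agree with the known values for the free two-step nilpotent Lie algebra on three generators \cite{Sig}.
\end{exam}

\begin{rem}
For any graph, the monomials of weight $(1,\dots,1)$ correspond to matchings. Up to reindexing, this weight space calculates the reduced homology of the matching complex. For this particular weight, the results above correspond to known calculations of Kozlov for paths and cycles \cite{Koz} and of Marietti and Testa for forests \cite{MT}.
\end{rem}

\end{document}
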